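\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}
\newcommand{\tl}{\widetilde\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lead}{le}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{FFLV polytopes are string polytopes: a proof by minors}
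\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cleusters, Fourier and Lerner identified the FFLV polytopes of types $A_n$ and $C_n$, up to affine unimodular maps, with Demazure string polytopes in rank $2n-1$.
We give a short proof which handles both types at once.
The equivalence sends a string parameter to the vector of slacks in its highest weight inequalities.
These vectors are the leading exponents of linear combinations of products of minors, and we show directly that such leading exponents are the FFLV lattice points.
Neither the PBW filtration nor a dimension count is needed.
\end{abstract}

\maketitle

\section{Introduction}

The simple module $V(\lambda)$ of a simple complex Lie algebra has several bases indexed by the lattice points of a polytope.
The string polytopes of Littelmann \cite{Lit98} and of Berenstein and Zelevinsky \cite{BZ01} do this for every type, and for Demazure modules as well.
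In types $A$ and $C$, Feigin, Fourier and Littelmann \cite{FFL11a,FFL11b} found a second family, the FFLV polytopes $P(\lambda)$, which describe the PBW graded module $V^a(\lambda)$.

Within a fixed rank the two families differ \cite{BLMM17}.
A link appears in higher rank.
Cerulli Irelli and Lanini \cite{CIL15} realized the PBW degenerate flag varieties as Schubert varieties, and together with Littelmann \cite{CILL16} they realized $V^a(\lambda)$ as a Demazure module $V_w(\tl)$.
Here $\lambda=\sum_{i=1}^n\lambda_i\omega_i$ is a dominant integral weight of type $A_n$ or $C_n$, and
\[
\tl=\sum_{i=1}^n\lambda_i\widetilde\omega_{2i-1}
\]
is a weight of type $A_{2n-1}$ or $C_{2n-1}$, respectively.
Cleusters, Fourier and Lerner proved the polyhedral counterpart, for the reduced expression $\uw$ recalled in Section~\ref{sec-main}.

\begin{theorem}[\cite{CFL24}]\label{thm:intro}
There are affine unimodular maps $T_\lambda$ which carry $P(\lambda)$ onto the Demazure string polytope $Q_{\uw}(\tl)$.
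They share one linear part, and their translation parts are linear in $\lambda$.
\end{theorem}

The proof in \cite{CFL24} is the only one known to us; Fourier's extension to type $B$ \cite{Fou26} takes the theorem as an input.
That proof first settles the fundamental weights.
In type $A$ it decomposes $0$--$1$ fillings into lattice paths and straightens their corners.
In type $C$ it unfolds monomials and compares the monomial orders of the two types.
General weights are then reached through the Minkowski property of $P(\lambda)$, the FFLV basis theorem and the isomorphism $V^a(\lambda)\simeq V_w(\tl)$.

Our proof uses none of these steps.
Its one substantial input is Kaveh's general description of string parameters as leading exponents \cite{Kav15}.
An $\SL_2$ argument, valid for any reduced expression, transfers this description to the open Schubert cell and produces the affine map.
For the word $\uw$, the polynomials on the cell are spanned by products of minors of rectangular matrices.
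Antichains give the leading terms of minors, which proves one inclusion.
A minor has degree at most one along a direction of rank one, which proves the other.

Several ingredients have predecessors.
The indexing of $\uw$ by cells, the reflection used in type $C$ and the final dilation argument are taken from \cite{CFL24}.
For the longest Weyl group element, the affine map is the one by which Morier-Genoud \cite{MG08} passes from string to Lusztig parameters.
Minors of rectangles occur as degenerate Pl\"ucker coordinates in Feigin's work \cite{Fei12}.
FFLV lattice points are obtained from initial terms of determinants in \cite{FFFM19,Mak22,MM24}, and Proposition~\ref{prop:key} is a statement of the same kind.
Lemma~\ref{lem:layers} is known from \cite{FFL11a,FFL11b}; we prove it with the transfer map of Stanley \cite{Sta86} and of Ardila, Bliem and Salazar \cite{ABS11}.
Lemma~\ref{lem:upper} is a dual version of the straightening law of \cite{FFL11a,FFL11b}, and its exchange step is the usual one for $2\times2$ minors \cite{Stu96}.

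Section~\ref{sec-prel} introduces the two polytopes, and Section~\ref{sec-main} gives the precise form of the theorem.
Section~\ref{sec-gen} contains the $\SL_2$ argument and deduces the theorem from Proposition~\ref{prop:key}.
That proposition is proved in Sections~\ref{sec-minors} and~\ref{sec-lead}.

\medskip
\noindent\textbf{Use of AI.}
The argument and the text of this note were produced by an AI model.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
Let $G$ be a simply connected simple complex group.
We fix a Borel subalgebra $\lie b$ of its Lie algebra, with simple roots $\alpha_i$, simple reflections $s_i$ and Chevalley generators $e_i,f_i$.
For a dominant integral weight $\mu$, let $v_\mu$ be a highest weight vector of $V(\mu)$.
We write $\N=\Z_{\geq0}$, and $P^\Z$ for the set of lattice points of a polytope $P$.

Monomials in $z_1,\dots,z_N$, and their exponents, are ordered lexicographically with $z_1>\dots>z_N$.
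The \emph{leading exponent} $\lead(F)\in\N^N$ of a polynomial $F\neq0$ is the exponent of its largest monomial.
For a space $\F$ of polynomials, $\lead(\F)$ is the set of leading exponents of its non-zero elements.

\subsection{String polytopes}
Let $\uw=s_{i_1}\cdots s_{i_N}$ be a reduced expression.
Its string cone $C_{\uw}\subset\R^N$ is a rational polyhedral cone.
It is obtained by extending $\uw$ to a reduced expression of the longest element and setting the additional coordinates of that string cone equal to zero \cite{Lit98,BZ01,Cal02}.
Define $L_\mu\colon\R^N\to\R^N$ by
\begin{equation}\label{eq:L}
L_\mu(\mathbf t)_k=\Bigl\langle\mu-\sum_{j>k}t_j\alpha_{i_j},\,\alpha_{i_k}^\vee\Bigr\rangle-t_k .
\end{equation}
The Demazure string polytope is the rational polytope
\[
Q_{\uw}(\mu)=\{\mathbf t\in C_{\uw}\mid L_\mu(\mathbf t)\in\R_{\geq0}^N\}.
\]
In particular $Q_{\uw}(r\mu)=rQ_{\uw}(\mu)$ for integers $r\geq1$.
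To a linear form $\xi\in V(\mu)^*$ we attach the polynomial
\[
G_\xi=\xi\bigl(\exp(z_1f_{i_1})\cdots\exp(z_Nf_{i_N})\,v_\mu\bigr).
\]

\begin{theorem}[Kaveh]\label{thm:kaveh}
$Q_{\uw}(\mu)^\Z=\{\lead(G_\xi)\mid \xi\in V(\mu)^*,\ G_\xi\neq0\}$.
\end{theorem}

This is \cite[Theorem~1]{Kav15} in its version for Schubert varieties; see also \cite[Sections~2 and~3]{FO17}.

\subsection{FFLV polytopes}
Put $m=n$ in type $A_n$ and $m=2n-1$ in type $C_n$, and let
\[
\Delta=\{(a,b)\mid 1\leq a\leq b\leq m\},\qquad
H=\{(a,b)\in\Delta\mid a+b\leq2n\}.
\]
We view $(a,b)$ as the cell of a matrix in row $a$ and column $b$.
In type $A$ we have $H=\Delta$.
The cells of $H$ index the positive roots: $(a,b)$ stands for $\alpha_a+\dots+\alpha_b$ if $b\leq n$, and for $(\alpha_a+\dots+\alpha_n)+(\alpha_{2n-b}+\dots+\alpha_{n-1})$ if $b>n$.

Let $\lambda=\sum_{i=1}^n\lambda_i\omega_i$ be dominant integral, and set $\lambda_i=0$ for $i>n$.
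A \emph{Dyck path} starts at a cell $(p,p)$, moves inside $H$ by unit steps to the right or down, and stops at the lowest cell of $H$ in some column $q$.
The polytope $P(\lambda)$ consists of all $\mathbf x\in\R^H_{\geq0}$ whose sum along each Dyck path is at most $\lambda_p+\dots+\lambda_q$.

Order $H$ partially by $(a,b)\leq(a',b')$ if $a\leq a'$ and $b\leq b'$.
Dyck paths are chains.
Conversely, a non-empty chain $K$ which begins in row $p$ and ends in column $q$ lies on a Dyck path with the same $p$ and $q$.
Indeed, start at $(p,p)$, reach each cell of $K$ in turn by going right and then down, and finally descend column $q$.
So $\mathbf x\in\R_{\geq0}^H$ lies in $P(\lambda)$ if and only if
\begin{equation}\label{eq:chain}
\sum_{c\in K}x_c\leq\lambda_p+\dots+\lambda_q
\end{equation}
for all $p,q$ and all chains $K$ from row $p$ to column $q$.

\section{Main theorem}\label{sec-main}

List the cells $c_1,\dots,c_N$ of $H$ column by column from right to left, reading each column from top to bottom.
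This identifies $\R^H$ with $\R^N$.
For $c_k=(a,b)$ put $i_k=a+b-1$.
Column $b$ contributes $\sigma_b=s_b\cdots s_{2b-1}$ if $b\leq n$, and $\tau_b=s_b\cdots s_{2n-1}$ if $b>n$.
Hence
\[
\uw=s_{i_1}\cdots s_{i_N}=
\begin{cases}
\sigma_n\cdots\sigma_1&\text{in type }A_{2n-1},\\
\tau_{2n-1}\cdots\tau_{n+1}\,\sigma_n\cdots\sigma_1&\text{in type }C_{2n-1}
\end{cases}
\]
is the reduced expression of \cite[Section~3]{CFL24}.

\begin{theorem}\label{thm:main}
For every dominant integral weight $\lambda$ of type $A_n$ or $C_n$,
\[
L_{\tl}\bigl(Q_{\uw}(\tl)\bigr)=P(\lambda).
\]
The inverse of $L_{\tl}$ has the form $T_\lambda(\mathbf x)=\Phi\mathbf x+\mathbf t_\lambda$, where $\Phi\in\GL_N(\Z)$ does not depend on $\lambda$ and $\mathbf t_\lambda\in\Z^N$ is linear in $\lambda$.
\end{theorem}

This contains Theorem~\ref{thm:intro}, and it gives $T_{\lambda+\lambda'}(\mathbf x+\mathbf x')=T_\lambda(\mathbf x)+T_{\lambda'}(\mathbf x')$.
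As in \cite{CFL24}, the corresponding properties of $P(\lambda)$ from \cite{FFL11a,FFL11b} therefore carry over.

\begin{cor}
The polytopes $Q_{\uw}(\tl)$ are lattice polytopes.
Both $Q_{\uw}(\tl)$ and $Q_{\uw}(\tl)^\Z$ are additive in $\lambda$ with respect to Minkowski sums.
\end{cor}

\section{General setup}\label{sec-gen}

Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $\SL_2\to G$ attached to $\alpha_i$.
Then $g_i(z)=\exp(ze_i)\dot s_i$ is the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$.
The product
\[
g=g_{i_1}(z_1)\cdots g_{i_N}(z_N)
\]
is the standard parametrization of the open Schubert cell.
Put
\[
F_\xi=\xi(g\,v_\mu),\qquad \F(\mu)=\{F_\xi\mid\xi\in V(\mu)^*\}.
\]

\begin{lem}\label{lem:sl2}
For every $G$, every reduced expression $\uw$ and every dominant integral $\mu$, we have $L_\mu\bigl(Q_{\uw}(\mu)^\Z\bigr)=\lead\bigl(\F(\mu)\bigr)$.
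\end{lem}

\begin{proof}
Put $M_{N+1}=\C v_\mu$ and $M_k=\sum_{j\geq0}f_{i_k}^jM_{k+1}$.
By descending induction, $M_k$ is a module for $\lie b+\C f_{i_k}$, and hence for the copy of $\SL_2$ attached to $\alpha_{i_k}$.
So $G_\xi$ and $F_\xi$ depend only on the restriction of $\xi$ to $M_1$.

Suppose that $0\neq\xi\in M_1^*$ is supported on a single weight space, of weight $\nu$.
We show by induction on $N$ that $G_\xi$ and $F_\xi$ are non-zero and that $\mathbf t=\lead(G_\xi)$ satisfies
\begin{equation}\label{eq:claim}
\nu=\mu-\sum_jt_j\alpha_{i_j},\qquad \lead(F_\xi)=L_\mu(\mathbf t).
\end{equation}
The case $N=0$ is trivial.
For $N>0$ write $e,f,\dot s,\alpha$ for $e_{i_1},f_{i_1},\dot s_{i_1},\alpha_{i_1}$.
Decompose $M_1$ into simple $\SL_2$-modules, and let $d$ be the largest highest weight of a summand on which $\xi$ is non-zero.
Define $t_1,x_1\in\N$ by
\[
\langle\nu,\alpha^\vee\rangle=d-2t_1=-d+2x_1 .
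\]
In a summand of highest weight $d$, the line of weight $\langle\nu,\alpha^\vee\rangle$ is reached from the top by $f^{t_1}$ and from the bottom by $e^{x_1}$, and $\dot s$ takes the top to the bottom.
In smaller summands fewer steps are needed.
Thus $t_1$ and $x_1$ are the largest exponents with $\xi\circ f^{t_1}\neq0$ and $\xi\circ e^{x_1}\neq0$, and $\xi\circ e^{x_1}\dot s$ is a non-zero multiple of $\xi\circ f^{t_1}$.

The form $\xi\circ f^{t_1}$ kills $fM_1$, and $M_1=M_2+fM_1$.
Its restriction $\xi'$ to $M_2$ is therefore non-zero, and it is supported in weight $\nu+t_1\alpha$.
By induction, $\xi'$ satisfies \eqref{eq:claim} for the word $s_{i_2}\cdots s_{i_N}$.
Up to non-zero scalars, the top terms of $G_\xi$ and $F_\xi$ as polynomials in $z_1$ are
\[
z_1^{t_1}\,G_{\xi'}(z_2,\dots,z_N)\qquad\text{and}\qquad z_1^{x_1}\,F_{\xi'}(z_2,\dots,z_N).
\]
Since $x_1=\langle\nu+t_1\alpha,\alpha^\vee\rangle-t_1$ and $\nu+t_1\alpha=\mu-\sum_{j>1}t_j\alpha_{i_j}$, this proves \eqref{eq:claim}.

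Now let $0\neq\xi\in M_1^*$ be arbitrary.
By \eqref{eq:claim}, its non-zero weight components have pairwise distinct exponents $\mathbf t$.
As $L_\mu$ is injective, the exponents $L_\mu(\mathbf t)$ are pairwise distinct too.
So each of $\lead(G_\xi)$ and $\lead(F_\xi)$ is already attained by a weight component, and the lemma follows from \eqref{eq:claim} and Theorem~\ref{thm:kaveh}.
\end{proof}

We return to the word of Section~\ref{sec-main}.

\begin{prop}\label{prop:key}
In types $A$ and $C$ we have $\lead\bigl(\F(\tl)\bigr)=P(\lambda)^\Z$.
\end{prop}

The proof occupies Sections~\ref{sec-minors} and~\ref{sec-lead}.
The main theorem follows from it at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:L} we have $L_{\tl}(\mathbf t)=\mathbf b_\lambda-U\mathbf t$.
Here $U$ is an upper unitriangular integer matrix independent of $\lambda$, and $\mathbf b_\lambda\in\Z^N$ is linear in $\lambda$.
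So the inverse has the stated form, with $\Phi=-U^{-1}$ and $\mathbf t_\lambda=U^{-1}\mathbf b_\lambda$.

Let $\mathbf t\in\mathbb Q^N$ and choose an integer $r\geq1$ with $r\mathbf t\in\Z^N$.
Lemma~\ref{lem:sl2} and Proposition~\ref{prop:key}, applied to $r\lambda$, give
\[
r\mathbf t\in Q_{\uw}(r\tl)\iff L_{r\tl}(r\mathbf t)\in P(r\lambda).
\]
Dividing by $r$, we see that the rational polytopes $Q_{\uw}(\tl)$ and $T_\lambda(P(\lambda))$ have the same rational points.
Hence they are equal.
\end{proof}

\section{Minors}\label{sec-minors}

Write $z_{a,b}=z_k$ if $c_k=(a,b)$.
In type $C$, the reflection $\theta(a,b)=(2n-b,2n-a)$ of $\Delta$ fixes the cells with $a+b=2n$ and exchanges the remaining cells of $H$ with those of $\Delta\setminus H$.
We put $z_{\theta(c)}=z_c$.
In both types, every cell of $\Delta$ now carries a variable.

\begin{lem}\label{lem:order}
If $(a,b)\neq(a',b')$ are cells of $\Delta$ with $a\leq a'$ and $b\geq b'$, then $z_{a,b}>z_{a',b'}$.
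\end{lem}

\begin{proof}
The second cell is reached from the first inside $\Delta$ by steps down and to the left, so it suffices to treat one step.
If both cells lie in $H$, the claim is the definition of the order.
Otherwise $\theta$ moves both cells into $H$, and it exchanges the two kinds of steps.
\end{proof}

For $1\leq i\leq n$ consider the rectangular matrix
\[
Z_i=(z_{a,b})_{1\leq a\leq i,\ i\leq b\leq m}.
\]
We allow minors of all sizes, including the empty minor $1$.

\begin{lem}\label{lem:minors}
The space $\F(\tl)$ is spanned by the products which have, for each $i$, exactly $\lambda_i$ factors that are minors of $Z_i$.
\end{lem}

\begin{proof}
Let $\eps_1,\dots,\eps_{2m}$ be the standard basis of $\C^{2m}$.
Let $\gamma_r(z)\in\SL_{2m}$ act by
\[
\eps_r\mapsto z\eps_r+\eps_{r+1},\qquad \eps_{r+1}\mapsto-\eps_r,
\]
fixing the other basis vectors.
In type $A$ we have $G=\SL_{2m}$ and $g_r=\gamma_r$.
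In type $C$ we realize $G=\Sp_{2m}\subset\SL_{2m}$ with $e_r=E_{r,r+1}+E_{2m-r,2m-r+1}$ for $r<m$, with $e_m=E_{m,m+1}$, and with $f_r$ the transpose of $e_r$.
Then $g_r(z)=\gamma_r(z)\gamma_{2m-r}(z)$ for $r<m$, and $g_m=\gamma_m$.
Note that $\theta$ turns the index $r=a+b-1$ into $2m-r$.

In both types, $g$ is thus the product of the factors $\gamma_{a+b-1}(z_{a,b})$ over all $(a,b)\in\Delta$, arranged by weakly decreasing variable.
Two factors commute unless their indices differ by at most one.
In that case their cells are positioned as in Lemma~\ref{lem:order}, so the upper right one comes first.
The same holds when $\Delta$ is read by columns from right to left, each from top to bottom.
Both arrangements therefore give the same product:
\[
g=B_m\cdots B_1,\qquad
B_b=\gamma_b(z_{1,b})\,\gamma_{b+1}(z_{2,b})\cdots\gamma_{2b-1}(z_{b,b}).
\]
The matrix $B_b$ fixes $\eps_j$ for $j<b$ and for $j>2b$, and it acts by
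\[
\eps_{2b}\mapsto(-1)^b\eps_b,\qquad
\eps_{a+b-1}\mapsto\eps_{a+b}+(-1)^{a-1}z_{a,b}\,\eps_b\quad(1\leq a\leq b).
\]
Consequently
\[
g\eps_{2b}=(-1)^b\eps_b,\qquad
g\eps_{2a-1}=\eps_{m+a}+(-1)^{a-1}\sum_{b=a}^mz_{a,b}\,\eps_b .
\]
The vector $\eta_i=\eps_1\wedge\dots\wedge\eps_{2i-1}$ is a highest weight vector of weight $\widetilde\omega_{2i-1}$, and
\[
g\eta_i=\pm\,\eps_1\wedge\dots\wedge\eps_{i-1}\wedge
\bigwedge_{a=1}^i\Bigl(\eps_{m+a}+(-1)^{a-1}\sum_{b=i}^mz_{a,b}\,\eps_b\Bigr).
\]
Apart from zeros and signs, the coordinates of this vector are exactly the minors of $Z_i$.
Finally, $V(\tl)$ is the submodule of $\bigotimes_i(\Lambda^{2i-1}\C^{2m})^{\otimes\lambda_i}$ generated by $\bigotimes_i\eta_i^{\otimes\lambda_i}$.
So $\F(\tl)$ is spanned by the coordinates of $\bigotimes_i(g\eta_i)^{\otimes\lambda_i}$.
\end{proof}

\begin{exa}
In type $C_2$ we have $\uw=s_3s_2s_3s_1$ and $z_{1,3}>z_{1,2}>z_{2,2}>z_{1,1}$.
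Moreover,
\[
L_{\tl}(\mathbf t)=(\lambda_2-t_1+t_2-2t_3,\ -t_2+2t_3+t_4,\ \lambda_2-t_3,\ \lambda_1-t_4),
\qquad
Z_2=\begin{pmatrix}z_{1,2}&z_{1,3}\\z_{2,2}&z_{1,2}\end{pmatrix}.
\]
The minors of $Z_2$ have leading monomials $1$, $z_{1,3}$, $z_{1,2}$, $z_{2,2}$ and $z_{1,3}z_{2,2}$, which give the five lattice points of $P(\omega_2)$.
Their images under $T_{\omega_2}$ are the string parameters $(1,2,1,0)$, $(0,2,1,0)$, $(0,1,1,0)$, $(1,0,0,0)$ and $(0,0,0,0)$.
\end{exa}

\section{Leading exponents}\label{sec-lead}

Call $A\subset H$ an \emph{$i$-antichain} if it is an antichain, possibly empty, and $a\leq i\leq b$ for all $(a,b)\in A$.
Let $\mathbf 1_A\in\N^H$ be its indicator vector.

\begin{lem}\label{lem:layers}
Every $\mathbf x\in P(\lambda)^\Z$ is a sum of indicator vectors, consisting of $\lambda_i$ vectors of $i$-antichains for each $i$.
\end{lem}

\begin{proof}
Put $d_i=\lambda_1+\dots+\lambda_i$.
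For $c\in H$, let $h(c)$ be the maximum of $d_{p-1}+\sum_{c'\in K}x_{c'}$ over all chains $K$ ending at $c$, where $p$ is the first row of $K$.
Let $I_c$ be the set of the $x_c$ integers $j$ with $h(c)-x_c<j\leq h(c)$.

If $c<c'$, then $h(c)\leq h(c')-x_{c'}$, so $I_c$ and $I_{c'}$ are disjoint.
If $c=(a,b)$, then the chain $\{c\}$ gives $h(c)-x_c\geq d_{a-1}$, and \eqref{eq:chain} gives $h(c)\leq d_b$.
It follows that $A_j=\{c\mid j\in I_c\}$ is an $i$-antichain whenever $d_{i-1}<j\leq d_i$, and that $\mathbf x=\sum_{j=1}^{d_n}\mathbf 1_{A_j}$.
\end{proof}

\begin{lem}\label{lem:lower}
$P(\lambda)^\Z\subseteq\lead\bigl(\F(\tl)\bigr)$.
\end{lem}

\begin{proof}
An $i$-antichain $A$ consists of cells $(a_1,b_1),\dots,(a_r,b_r)$ with
\[
a_1<\dots<a_r\leq i\leq b_r<\dots<b_1 .
\]
Consider the minor of $Z_i$ on these rows and columns.
By Lemma~\ref{lem:order}, its upper right entry $z_{a_1,b_1}$ is strictly larger than all its other entries.
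Expanding along the first row and using induction on $r$, we find that its leading exponent is $\mathbf 1_A$.
Leading exponents add under multiplication, so Lemmas~\ref{lem:minors} and~\ref{lem:layers} give the claim.
\end{proof}

\begin{lem}\label{lem:upper}
$\lead\bigl(\F(\tl)\bigr)\subseteq P(\lambda)^\Z$.
\end{lem}

\begin{proof}
Let $0\neq F\in\F(\tl)$ and $\mathbf x=\lead(F)$.
Let $K$ be a chain from row $p$ to column $q$.
Let $\mathbf k\in\N^H$ agree with $\mathbf x$ on $K$ and vanish elsewhere, and let $d=|\mathbf k|$ be the sum of its entries.
By \eqref{eq:chain} we must show that $d\leq\lambda_p+\dots+\lambda_q$.
We do so by comparing both sides with the degree of $F$ along a direction of rank one.

Let $u_p,\dots,u_m$ be indeterminates and put $u_a=0$ for $a<p$.
If the type is $C$ and $q\geq n$, put $v_b=u_{2n-b}$ for all $b$; we call this the symmetric case.
Otherwise let $v_1,\dots,v_q$ be further indeterminates and put $v_b=0$ for $b>q$.
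Set $y_{a,b}=u_av_b$ for $(a,b)\in H$, and $y_{\theta(c)}=y_c$ in type $C$.
Then $y_c\neq0$ for $c\in K$, and
\begin{equation}\label{eq:rank}
y_{a,b}=u_av_b\qquad\text{for all }(a,b)\in\Delta\text{ with }a\leq n .
\end{equation}
Only cells outside $H$ need checking.
In the symmetric case $u_av_b$ is invariant under $\theta$.
In type $C$ with $q<n$ both sides vanish, because $b$ and $2n-a$ are at least $n$.

By \eqref{eq:rank}, the substitution $\mathbf z\mapsto\mathbf z+\zeta\mathbf y$ adds to $Z_i$ the matrix $\zeta(u_av_b)_{a\leq i\leq b}$.
This matrix has rank at most one, and it is zero unless $p\leq i\leq q$.
So the minors of $Z_i$ acquire degree at most one in $\zeta$ if $p\leq i\leq q$, and are unchanged otherwise.
Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:deg}
\deg_\zeta F(\mathbf z+\zeta\mathbf y)\leq\lambda_p+\dots+\lambda_q .
\end{equation}

Next, let $\mathbf l\in\N^H$ be the smallest exponent with $\mathbf y^{\mathbf l}=\mathbf y^{\mathbf k}$.
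We claim that $\mathbf l=\mathbf k$.
Suppose that the support of $\mathbf l$ contains incomparable cells $(a,b')$ and $(a',b)$, with $a<a'$ and $b<b'$.
In $\mathbf z^{\mathbf l}$, replace a factor $z_{a,b'}z_{a',b}$ by $z_{a,b}z_{a',b'}$.
This preserves $\mathbf y^{\mathbf l}$ by \eqref{eq:rank}, and it lowers $\mathbf l$ by Lemma~\ref{lem:order}, a contradiction.
So $\mathbf l$ is supported on a chain.
List its cells with multiplicity as $(a_1,b_1)\leq\dots\leq(a_d,b_d)$.
Then $a_1,\dots,a_d$ and $b_1,\dots,b_d$ are the sorted indices of the $u$'s and of the $v$'s in $\mathbf y^{\mathbf l}$.
In the symmetric case, the sorted indices of the $u$'s are instead
\[
a_1\leq\dots\leq a_d\leq 2n-b_d\leq\dots\leq 2n-b_1 .
\]
Either way, an exponent supported on a chain can be read off from the non-zero monomial $\mathbf y^{\mathbf l}$.
Since $\mathbf k$ is supported on a chain as well, the claim follows.

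Finally, consider the coefficient of $\zeta^d\,\mathbf y^{\mathbf k}\,\mathbf z^{\mathbf x-\mathbf k}$ in Taylor's formula
\[
F(\mathbf z+\zeta\mathbf y)=\sum_{\mathbf j\in\N^H}\zeta^{|\mathbf j|}\,\mathbf y^{\mathbf j}\,\frac{\partial^{\mathbf j}F(\mathbf z)}{\mathbf j!}.
\]
The term $\mathbf j$ contributes only if $\mathbf y^{\mathbf j}=\mathbf y^{\mathbf k}$ and $\mathbf z^{\mathbf x-\mathbf k+\mathbf j}$ occurs in $F$.
The first condition forces $\mathbf j\geq\mathbf k$ in the lexicographic order, by the claim.
The second forces $\mathbf j\leq\mathbf k$, because $\mathbf x=\lead(F)$.
So only $\mathbf j=\mathbf k$ contributes, and it gives the leading coefficient of $F$.
Hence $F(\mathbf z+\zeta\mathbf y)$ has degree at least $d$ in $\zeta$, and \eqref{eq:deg} finishes the proof.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}.

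\begin{rem}
The equality $\#P(\lambda)^\Z=\dim V_w(\tl)$ is a consequence of our proof, whereas \cite{CFL24} imports it from \cite{FFL11a,FFL11b} and \cite{CILL16}.
A reader who grants this equality may omit Lemma~\ref{lem:upper}.
Indeed, by Lemma~\ref{lem:sl2} the two sets in Lemma~\ref{lem:lower} then have the same cardinality.
\end{rem}

\begin{thebibliography}{BLMM17}

\bibitem[ABS11]{ABS11}
F.~Ardila, T.~Bliem and D.~Salazar,
\emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes},
J. Combin. Theory Ser. A \textbf{118} (2011), 2454--2462.

\bibitem[BZ01]{BZ01}
A.~Berenstein and A.~Zelevinsky,
\emph{Tensor product multiplicities, canonical bases and totally positive varieties},
Invent. Math. \textbf{143} (2001), 77--128.

\bibitem[BLMM17]{BLMM17}
L.~Bossinger, S.~Lamboglia, K.~Mincheva and F.~Mohammadi,
\emph{Computing toric degenerations of flag varieties},
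arXiv:1702.05480.

\bibitem[Cal02]{Cal02}
P.~Caldero,
\emph{Toric degenerations of Schubert varieties},
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem[CIL15]{CIL15}
G.~Cerulli Irelli and M.~Lanini,
\emph{Degenerate flag varieties of type A and C are Schubert varieties},
Int. Math. Res. Not. IMRN (2015), 6353--6374.

\bibitem[CILL16]{CILL16}
G.~Cerulli Irelli, M.~Lanini and P.~Littelmann,
\emph{Degenerate flag varieties and Schubert varieties: a characteristic free approach},
Pacific J. Math. \textbf{284} (2016), 283--308.

\bibitem[CFL24]{CFL24}
E.~Cleusters, G.~Fourier and F.~Lerner,
\emph{FFLV polytopes are string polytopes},
arXiv:2402.01492.

\bibitem[FFFM19]{FFFM19}
X.~Fang, E.~Feigin, G.~Fourier and I.~Makhlin,
\emph{Weighted PBW degenerations and tropical flag varieties},
Commun. Contemp. Math. \textbf{21} (2019).

\bibitem[Fei12]{Fei12}
E.~Feigin,
\emph{$\mathbb G_a^M$ degeneration of flag varieties},
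Selecta Math. (N.S.) \textbf{18} (2012), 513--537.

\bibitem[FFL11a]{FFL11a}
E.~Feigin, G.~Fourier and P.~Littelmann,
\emph{PBW filtration and bases for irreducible modules in type $A_n$},
Transform. Groups \textbf{16} (2011), 71--89.

\bibitem[FFL11b]{FFL11b}
E.~Feigin, G.~Fourier and P.~Littelmann,
\emph{PBW filtration and bases for symplectic Lie algebras},
Int. Math. Res. Not. IMRN (2011), 5760--5784.

\bibitem[Fou26]{Fou26}
G.~Fourier,
\emph{Makhlin polytopes are Demazure string polytopes},
arXiv:2608.23431.

\bibitem[FO17]{FO17}
N.~Fujita and H.~Oya,
\emph{A comparison of Newton--Okounkov polytopes of Schubert varieties},
J. Lond. Math. Soc. (2) \textbf{96} (2017), 201--227; arXiv:1610.08783.

\bibitem[Kav15]{Kav15}
K.~Kaveh,
\emph{Crystal bases and Newton--Okounkov bodies},
Duke Math. J. \textbf{164} (2015), 2461--2506; arXiv:1101.1687.

\bibitem[Lit98]{Lit98}
P.~Littelmann,
\emph{Cones, crystals, and patterns},
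Transform. Groups \textbf{3} (1998), 145--179.

\bibitem[MM24]{MM24}
I.~Makedonskyi and I.~Makhlin,
\emph{Poset polytopes and pipe dreams: types C and B},
arXiv:2402.16207.

\bibitem[Mak22]{Mak22}
I.~Makhlin,
\emph{Chain-order polytopes: toric degenerations, Young tableaux and monomial bases},
arXiv:2211.03499.

\bibitem[MG08]{MG08}
S.~Morier-Genoud,
\emph{Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties},
Trans. Amer. Math. Soc. \textbf{360} (2008), 215--235; arXiv:math/0504538.

\bibitem[Sta86]{Sta86}
R.~P.~Stanley,
\emph{Two poset polytopes},
Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Stu96]{Stu96}
B.~Sturmfels,
\emph{Gr\"obner bases and convex polytopes},
University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}
\end{document}
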